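# Persistence of ballistic transport in the nonlinear kicked oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a Gross–Pitaevskii term slows down the resonant spreading of the quantum kicked oscillator. We prove that the ballistic law nevertheless survives for all times, at every quantum resonance and every nonzero kick strength. As the nonlinearity tends to zero, the ratio of the nonlinear to the linear energy tends to one uniformly in time. For a nonlinearity of any size and sign, an open dense set of states spreads ballistically. Self-trapped states exist as well.

PACS numbers: 05.45.-a, 05.45.Mt

Periodically kicked systems show how strongly quantum transport can depend on arithmetic. The kicked rotator localizes for typical values of the effective Planck constant, but absorbs energy quadratically in time at resonant values [1,2]. Since resonant motion relies on exact phase relations, it is natural to ask whether it withstands interactions.

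For a condensate in a harmonic trap, kicked by a standing wave, the question concerns the equation

$$
i\partial_t\psi=\Big[H+\sigma\cos(\xi x)\sum_j\delta(t-jT)+v|\psi|^2\Big]\psi,\qquad H=\tfrac12(x^2+p^2),\quad\|\psi\|=1. \tag{1}
$$

The quantum resonances of the linear problem [3,4] are the cases

$$
T=2\pi/q,\quad q\in\{3,4,6\},\qquad \xi^2\sin T=2\pi s'/s,\qquad\sigma\neq0, \tag{2}
$$

with $s,s'$ coprime positive integers. These are the crystal cases with a two-parameter commuting group of phase space translations.

Gardiner *et al.* [5] observed that the cubic term hinders spreading in a crystal case. Artuso and Rebuzzini [6] found this numerically in both the diffusive and the ballistic regime, and found the opposite effect for irrational $T/\pi$. Three-dimensional simulations later pointed to a destruction of the resonant motion [7], whereas rotor resonances appeared stable under a nonlinear phase perturbation [8]. All this evidence concerns finite times. Analytically, Guo and coworkers [9] showed within the rotating wave approximation that a contact interaction becomes a Coulomb interaction in phase space, with equal direct and exchange parts. Chabert [10] constructed a solution with logarithmic growth for a two-dimensional trapped cubic equation with a specially designed potential. We know of no proof of unbounded transport for (1) with $v\ne0$.

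We use the rotating frame $u(t)=e^{itH}\psi(t)$. Let $u_n$ be the state just before the kick at $t=2\pi n$, and let $E_n(v)$ be its energy $\langle H\rangle+\frac v2\int|\psi|^4$. Put $Z=(x,p)$ and $\Sigma=\{u\in L^2:Zu\in L^2\}$. Let $h_m$ be the Hermite functions and $D(z)=e^{i(z_px-z_xp)}$ the phase space translations. The map

$$
Bu(z)=\tilde u(z)=(2\pi)^{-1/2}\langle D(z)h_0,u\rangle
$$

is an isometry into $L^2(\mathbb R^2)$, and $|\tilde u|^2$ is the Husimi density.

**Theorem 1.** *Assume (2).*

*(a) For every normalized $u_0\in\Sigma$, the sequence $E_n(0)/n^2$ has a positive limit, and*

$$
\lim_{v\to0}\ \sup_{n\ge0}\left|\frac{E_n(v)}{E_n(0)}-1\right|=0 .
$$

*The nonlinear evolution may also start from normalized states that tend to $u_0$ in $\Sigma$ as $v\to0$.*

*(b) For every real $v$ there are $c>0$ and an open dense subset of the unit sphere of $L^2$ on which*

$$
\liminf_{n\to\infty}\int_{|z|>cn}|\tilde u_n(z)|^2dz>0 .
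$$

*For the states of this set that lie in $\Sigma$, $E_n/n^2$ eventually stays between two positive constants. For each $\epsilon>0$, the lower limit exceeds $1-\epsilon$ on a nonempty open set.*

The word "dense" cannot be replaced by "all".

**Theorem 2.** *Let $T=2\pi/q$ with $q\in\{3,4,6\}$, and let $\xi$ be arbitrary. There is $c>0$ such that, for $|v|\le c$ and $|\sigma|\le c|v|$, some normalized $u_0\in\Sigma$ evolves as $u_n=e^{in\vartheta}u_0$.*

The idea behind Theorem 1 is that a cloud of radius $n$ has a Coulomb potential of order $1/n$ and a summable force of order $1/n^2$. The nonlinearity should then end up producing only a phase. Such phase corrections, and testing against wave packets, come from long-range scattering theory [11], and extracting radiation as a weak limit follows [12]. The difficulty is that the solution need not disperse and may contain dense lumps. We show that lumps can obstruct only a small set of velocities.

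We begin with the linear motion. Put $e_t=(\cos t,\sin t)$ and $a_j=\xi e_{jT+\pi/2}$. In the rotating frame the kicks are $K_j=\exp[-i\sigma\,\mathrm{Re}\,D(a_j)]$, where Re denotes the Hermitian part. The linear propagator $U(t)$ is constant between kicks, and over one trap period it equals $U=K_{q-1}\cdots K_0$.

The $a_j$ generate a lattice $\Lambda$ with basis $a_0,a_1$. By (2), $D(sa_0)$ and $D(sa_1)$ commute with every $D(a)$, $a\in\Lambda$. Define the quasimomentum $k$, with values in a fundamental cell, by $D(sa_i)=e^{-isa_i\cdot k}$ for $i=0,1$. Then $D(\ell)=\pm e^{-i\ell\cdot k}$ for $\ell\in s\Lambda$. The spectral measure of $k$ between Schwartz functions $w,w'$ has Fourier coefficients $\pm\langle w,D(\ell)w'\rangle$, so it has a smooth density.

Write $D(a_j)=e^{-ia_j\cdot k}\mathsf D_j$. The operators $\mathsf D_0,\mathsf D_1$ have $s$th power one and commute up to a primitive $s$th root of unity. Hence the $\mathsf D_j$ act as constant $s\times s$ matrices, and $U$ acts as an analytic matrix $U(k)$. Since $[Z,D(a)]=aD(a)$, commutation with $Z$ acts on such matrices as $i\nabla_k$.

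Off a closed null set, the distinct eigenvalues $e^{-i\lambda_b(k)}$ of $U(k)$ and their projectors $\Pi_b(k)$ are locally analytic. The velocity is

$$
V=\sum_b\nabla\lambda_b(k)\,\Pi_b(k).
$$

Its two components commute, and they are bounded because $\nabla_kU$ is bounded.

We need more than the absence of flat bands, which was proved for the rotor in [2]. The argument uses complex quasimomenta, in the spirit of [13].

**Lemma 1.** *Every band has $\det\nabla^2\lambda_b\ne0$ almost everywhere.*

*Proof.* Let $U_0=K_1K_0$ for $q=4$ and $U_0=K_2K_1K_0$ otherwise, so that $U$ is $U_0$ or $U_0^2$. The index $j$ runs over these two or three factors. Expanding in exterior powers gives

$$
\det(\mu-U_0(k))=\sum_{\mathbf I}c_{\mathbf I}\,\mu^{s-|I_0|}\exp\Big[-i\sigma\sum_j\mathrm{Re}\big(\omega(I_j)e^{-ia_j\cdot k}\big)\Big]. \tag{3}
$$

Here the $I_j$ are subsets, all of equal size, of the spectra of the $\mathsf D_j$, and $\omega(I)$ is the sum of the elements of $I$. Up to sign, $c_{\mathbf I}$ is a product of minors of the matrices that connect the eigenbases.

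Any two of these $\mathsf D_j$ commute up to a primitive $s$th root of unity. Thus each spectrum is a regular $s$-gon, and each connecting matrix is a Fourier matrix up to phases and a permutation of columns. Let $I_j^*$ consist of $\lceil s/2\rceil$ consecutive vertices. The minors are then of Vandermonde type, so $c_{\mathbf I^*}\ne0$. No other subset has the sum $\omega(I_j^*)$, because a line through the origin strictly separates $I_j^*$ from the other vertices.

Suppose the Hessian determinant vanishes on an open set. The graph of $\lambda_b$ is then developable. Through each point $k_0$ of a smaller open set passes a segment $k_0+\theta\nu$ on which $\lambda_b$ is affine. Hence (3) vanishes on this segment with $\mu=\mu_0e^{ic\theta}$, and therefore for all complex $\theta$.

We use Borel's theorem [14]. If the $F_i$ are entire of finite order, the $G_i$ are entire, and no $G_i-G_{i'}$ with $i\ne i'$ is a polynomial, then $\sum F_ie^{G_i}\equiv0$ implies that every $F_i\equiv0$.

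Group together the terms of (3) whose exponents differ by a constant in $\theta$. At most two of the frequencies $|a_j\cdot\nu|$ coincide. A cancellation between two of them confines some $e^{i(a_i\pm a_j)\cdot k_0}$ to a finite set. Exclude these $k_0$. The group of $\mathbf I^*$ then consists of the terms with $I_j=I_j^*$ whenever $a_j\cdot\nu\neq0$.

This group is a single nonzero term, unless $a_j\cdot\nu=0$ for one $j$. In that case its coefficient is a power of $\mu$ times

$$
\sum_{I_j}c_{\mathbf I}\exp[-i\sigma\,\mathrm{Re}(\omega(I_j)e^{-ia_j\cdot k_0})].
$$

By Borel's theorem this analytic function of $a_j\cdot k_0$ is not identically zero, and we exclude its zeros too. The excluded points form a null set independent of $\nu$. At any other $k_0$, the vanishing of (3) contradicts Borel's theorem. ∎

A *packet* is a vector $\zeta(k)\Pi_b(k)w$, where $w$ is Schwartz and $\zeta$ is smooth and supported in a small disc on which $\nabla\lambda_b$ is analytic and bi-Lipschitz. Packets are Schwartz, since $\zeta\Pi_b$ is a rapidly convergent series of translations. By Lemma 1 their span $\mathcal D$ is dense in $L^2$. A change of variables gives

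$$
\|1_\Omega(V)f\|\le C_f|\Omega|^{1/2},\qquad f\in\mathcal D, \tag{4}
$$

where $|\Omega|$ is the area. In particular, $Vw\ne0$ whenever $w\neq0$.

Let $J_n=[2\pi n,2\pi(n+1)]$. Call a function $g$ on $\mathbb R^2$ *slow* at time $n$ if $|\partial^\alpha g|\le C_\alpha n^{|\alpha|/3}$ for all $\alpha$. Call a quantity *negligible* if it is $O(n^{-M})$ for every $M$. For fixed $f\in\mathcal D$ put $\phi_g(t)=U(t)g(V)f$ and $\Omega_g=\operatorname{supp}g\cap\operatorname{spec}V$.

**Lemma 2.** *For slow $g$, $t\in J_n$ and every $M$,*

$$
|\tilde\phi_g(t,z)|\le C_Mn^{-1}\big[1+n^{-1/2}\operatorname{dist}(z,n\Omega_g)\big]^{-M}, \tag{5}
$$

$$
\|(Z-nV)U^ng(V)f\|\le Cn^{1/3}. \tag{6}
$$

*If $|\partial^\alpha\gamma|\le C_\alpha L^{|\alpha|}$ with $1\le L\le n^{1/3}$, then*

$$
\|\gamma(z/n)\tilde\phi_g(t)-\tilde\phi_{\gamma g}(t)\|\le CLn^{-1/3}. \tag{7}
$$

*Proof.* It suffices to treat one packet. Write $z=z_0+\ell$, with $\ell\in s\Lambda$ and $z_0$ in a fixed cell. At the start of $J_n$,

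$$
|\tilde\phi_g(z)|=\Big|\int e^{i(\ell\cdot k-n\lambda(k))}g(\nabla\lambda(k))\rho_{z_0}(k)\,dk\Big|,
$$

where $\rho_{z_0}$ is uniformly smooth and supported in $\operatorname{supp}\zeta$. The region $|\ell-n\nabla\lambda|\le d$ has area $O(d^2/n^2)$. On a dyadic shell $|\ell-n\nabla\lambda|\simeq d\ge\sqrt n$, each integration by parts gains a factor $C\sqrt n/d$. Summing over the shells that meet the support gives (5). The bound survives each kick, since $K_j$ is a series in the $D(la_j)$ with rapidly decreasing coefficients.

Bound (6) follows from $[Z,F(k)]=i\nabla F(k)$.

The function in (7), evaluated at $z$, is $\tilde\phi_{g'}(t,z)$ with $g'(y)=[\gamma(z/n)-\gamma(y)]g(y)$. Split $g'$ smoothly at $|y-z/n|\simeq n^{-1/3}$. By (5), the outer part is negligible at $z$. The inner part is $Ln^{-1/3}$ times a slow function, so it contributes $O(Ln^{-4/3})$. Now integrate the square over $|z|\le Cn$. The exterior of this disc is negligible by (5). ∎

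We now turn to the nonlinearity. Equation (1) is globally well posed in $L^2$, in $\Sigma$ and in the Schwartz class. It conserves the norm, and between kicks it conserves the energy. Strichartz estimates bound $\|\psi\|_{L^6(J_n\times\mathbb R)}$ in terms of an upper bound for $|v|$ alone [15]. Between kicks $\|\dot u\|=|v|\,\|\psi\|_{L^6}^3$, so, with the jumps omitted,

$$
\int_{J_n}\|\dot u\|\,dt\le C|v|. \tag{8}
$$

Until the end of the proof of Theorem 3, constants may depend on $f$, on the parameters (2) and on a bound for $|v|$, but never on the solution. In the lemmas the solution is taken to be Schwartz.

Between kicks the equation has the two-particle form

$$
\langle w,\dot u\rangle=-iv\langle w\otimes u,\delta_t\,u\otimes u\rangle,\qquad \delta_t=\delta\big(e_t\cdot(Z_1-Z_2)\big). \tag{9}
$$

We also write $B$ for $B\otimes B$, which keeps its product form in the coordinates $(x_1\pm x_2)/\sqrt2$. The form $\delta_t$ acts only on the relative coordinate. Its Hermite matrix there is $2^{-1/2}c_mc_{m'}e^{it(m-m')}$, where $c_m=h_m(0)$. These numbers vanish for odd $m$. For even $m$ they have sign $(-1)^{m/2}$, and

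$$
2\pi c_m^2=4(2m)^{-1/2}\big(1+O(1/m)\big). \tag{10}
$$

For functions $F,G$ of $(t,z_1,z_2)$ and an interval $J$ of length at most $2\pi$, define

$$
\mathcal I(F,G)=\int_J\langle B^*F,\delta_tB^*G\rangle\,dt .
$$

This is a nonnegative Hermitian form. Let $\|F\|_*$ be $\sup_t\|F(t)\|$ plus the total variation of $F$ in $L^2$, and put $d_{12}=1+|z_1-z_2|$.

**Lemma 3.** $|\mathcal I(F,G)|\le C\,\|F/d_{12}\|_*\,\|G\|_*$.

*Proof.* Functions of bounded variation are superpositions of steps. It therefore suffices to treat constant $F,G$ on an arbitrary subinterval $J$. Let $A=\int_J\delta_t\,dt$, and let $\mathcal N$ be the relative number operator. By (10), up to bounded diagonal factors, $A(1+\mathcal N)^{1/2}$ has the matrix

$$
\Big(\frac{1+m'}{1+m}\Big)^{1/4}\int_Je^{it(m-m')}dt .
$$

Without the prefactor this is a Toeplitz matrix of norm at most $2\pi$. The difference between the two has entries at most $2(1+m)^{-1/4}(1+\max(m,m'))^{-3/4}$. It is bounded by Schur's test with weights $(1+m)^{-1/2}$.

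For one degree of freedom, $\||z|\tilde w\|^2=2\langle w,(1+\mathcal N)w\rangle$. By duality, $\|(1+\mathcal N)^{-1/2}B^*F\|\le C\|F/d_{12}\|$. Hence $\|AB^*F\|\le C\|F/d_{12}\|$. ∎

It follows that the Husimi density moves at finite speed.

**Lemma 4.** *For real, bounded, Lipschitz $\varphi$,*

$$
\Big|\int\varphi\,\big(|\tilde u(t)|^2-|\tilde u(t')|^2\big)dz\Big|\le C\operatorname{Lip}(\varphi)\,(1+|t-t'|).
$$

*Proof.* Since $\|[B^*\varphi B,D(a)]\|\le|a|\operatorname{Lip}\varphi$, each kick contributes $O(\operatorname{Lip}\varphi)$. Between kicks, (9) and symmetry give the change

$$
v\,\mathrm{Im}\,\mathcal I\big([\varphi(z_1)+\varphi(z_2)]G,\,G\big),\qquad G=\tilde u\otimes\tilde u .
$$

We may subtract $2\varphi((z_1+z_2)/2)$ in the bracket. This function defines a self-adjoint operator on the centre of mass, which commutes with $\delta_t$ and so contributes a real number. The bracket is then at most $|z_1-z_2|\operatorname{Lip}\varphi$ in modulus, and Lemma 3 and (8) apply. ∎

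The next lemma is a time-resolved version, with an error bound, of the Coulomb law of [9]. For smooth $\chi(t)=\sum_l\hat\chi_le^{ilt}$ define

$$
b_\chi(re_\theta)=\big[\chi(\theta+\pi/2)+\chi(\theta-\pi/2)\big]/r .
$$

**Lemma 5.** *If $\Psi(x_1,x_2)$ is symmetric and $R\ge1$, then*

$$
\Big\|B\!\int_0^{2\pi}\!\chi\,\delta_t\Psi\,dt-2b_\chi(z_1-z_2)B\Psi\Big\|_{L^2(|z_1-z_2|>R)}\le \frac{C\|\Psi\|}{R^2}\sum_l(1+|l|)|\hat\chi_l| .
$$

*Proof.* Take $\chi=e^{ilt}$ and work in the relative variable, where only even $m$ occur. Both terms vanish for odd $l$, so let $l$ be even. We have

$$
\tilde h_m(re_\theta)=\beta_m(r)e^{-im\theta},\qquad\beta_m=(2\pi m!)^{-1/2}(r/\sqrt2)^me^{-r^2/4}.
$$

The difference of the two operators sends $h_m$ to

$$
2^{-1/2}(-1)^{l/2}e^{-i(m-l)\theta}\big[2\pi|c_mc_{m-l}|\beta_{m-l}-4\beta_m/r\big],
$$

with $c_{m-l}=0$ if $m<l$. These images are orthogonal on $r>\varrho=R/\sqrt2$. It suffices to bound the norm of the bracket there by $C(1+|l|)/\varrho^2$.

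For $|l|\ge\varrho^2/20$ this is immediate, so assume $|l|<\varrho^2/20$. Under the density $\beta_m^2$, the variable $r^2/2$ has the Gamma distribution of shape $m+1$. If $m\le\varrho^2/5$, both terms are therefore exponentially small in $\varrho^2$. If $m>\varrho^2/5$, the Gamma moments give

$$
\|(r^{-1}-(2m)^{-1/2})\beta_m\|=O(m^{-1}),\qquad\|\beta_{m+1}-\beta_m\|=O(m^{-1/2}).
$$

Together with (10), these bound the bracket by $C(1+|l|)/m$. ∎

We can now define the nonlinear phase. At period $n$ use the scales

$$
\tau=n^{-1/30},\qquad R'=n\tau^3,\qquad R=\tau^{1/2}R',\qquad L=\frac n{\tau R}=n^{3/20}.
$$

Regard $J_n$ as a circle. Choose on it a smooth partition of unity $\chi_j$, supported in $O(1/\tau)$ arcs of length $\tau$ with bounded overlap, such that $|\chi_j^{(i)}|\le C_i\tau^{-i}$. Pick a time $t_j$ in each arc. Let $0\le\kappa\le1$ be smooth, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. Set

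$$
W_{n,j}(z)=2\int\kappa\Big(\frac{z-z'}R\Big)b_{\chi_j}(z-z')\,|\tilde u(t_j,z')|^2dz',
$$

$$
\Delta_n(y)=v\sum_jW_{n,j}(ny),\qquad S_n=\sum_{1\le m<n}\Delta_m .
$$

These functions are real. Since $\|u\|=1$,

$$
|\partial_y^\alpha W_{n,j}(ny)|\le C_\alpha R^{-1}L^{|\alpha|},\qquad|\partial^\alpha\Delta_n|\le C_\alpha n^{-1}L^{1+|\alpha|}. \tag{11}
$$

Summing the second bound and using $L^2\le n^{1/3}$ shows that $e^{-i(S_n-S_l)}$ is slow at time $n$, uniformly in $l\le n$.

**Theorem 3.** *Assume (2), and let $v$ be real and $f\in\mathcal D$. For every normalized $L^2$ solution and all $n\ge m\ge l\ge1$, the vectors $Y_n=e^{i(S_n-S_l)(V)}U^{-n}u_n$ satisfy*

$$
|\langle f,Y_n-Y_m\rangle|\le C_*m^{-1/70}. \tag{12}
$$

*The constant is independent of the solution and of $l$, and is uniform for bounded $v$. In particular, $Y_n$ converges weakly.*

We first treat a single period, for a test wave that avoids the lumps. Put $X_n=U^{-n}u_n$ and $\varepsilon_n=n^{-1}(\tau\log n)^{1/2}$, with $n\ge2$.

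**Lemma 6.** *Let $g$ be slow at time $n$, and suppose that every $y\in\Omega_g$ satisfies*

$$
\int_{|z-ny|\le5R'}|\tilde u(t,z)|^2dz\le\tau\qquad\text{for all }t\in J_n. \tag{13}
$$

*Then $|\langle g(V)f,\,e^{i\Delta_n(V)}X_{n+1}-X_n\rangle|\le C\varepsilon_n$.*

*Proof.* Let $F=\tilde\phi_g\otimes\tilde u$ and $G=\tilde u\otimes\tilde u$. Kicks do not change $\langle\phi_g,u\rangle$, so (9) gives, with $J=J_n$,

$$
\langle g(V)f,X_{n+1}-X_n\rangle=-iv\,\mathcal I(F,G). \tag{14}
$$

Let $\mathcal C$ be a cone in the variable $z_1-z_2$, of total angle $\theta\ge1/n$. For every $w\in L^2$,

$$
\|1_{\mathcal C}\,\tilde\phi_g\otimes\tilde w/d_{12}\|\le Cn^{-1}(\theta\log n)^{1/2}\|w\|. \tag{15}
$$

To see this, use $|\tilde\phi_g|\le C/n$ and integrate over $z_1$ where $d_{12}\le n^2$. Elsewhere use $\|\phi_g\|\le C$.

By (8) and (15), $\|F/d_{12}\|_*\le Cn^{-1}\sqrt{\log n}$. Thus, for any slow $g$, even without (13), Lemma 3 gives

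$$
|\langle\phi_g(t),u(t)\rangle-\langle g(V)f,X_{n+1}\rangle|\le Cn^{-1}\sqrt{\log n},\qquad t\in J_n. \tag{16}
$$

To improve on this, split $F=F^{\rm near}+F^{\rm far}$, where $F^{\rm far}=\kappa((z_1-z_2)/R)F$.

Consider the near part. It obeys $\|F^{\rm near}\|_*\le CR/n$. By Lemma 3 with its arguments exchanged, the part of $G$ with $|z_1-z_2|>R'$ contributes at most $CR/(nR')=C\tau^{1/2}/n$.

By (5), up to a negligible error, $F^{\rm near}$ is supported where the midpoint of $z_1,z_2$ is within $2R'$ of $n\Omega_g$. On the centre of mass, $B\delta_tB^*$ acts as $BB^*$, whose kernel has Gaussian decay. With another negligible error we may therefore restrict $G$ to midpoints within $3R'$ of $n\Omega_g$.

Call the remaining part $G'$. On its support, fixing either variable confines the other to a disc of the kind in (13). Each derivative or jump of $G'$ is a sum of two terms, each with one undifferentiated factor $\tilde u$. Hence (8) and (13) give $\|G'\|_*\le C\tau^{1/2}$. Lemma 3 now yields

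$$
|\mathcal I(F^{\rm near},G)|\le C\varepsilon_n .
$$

For the far part insert $\sum_j\chi_j=1$. Let $\mathcal C_j=\{z:|e_{t_j}\cdot z|\le2\tau|z|\}$, a cone of angle $O(\tau)$. Outside it, $|e_t\cdot z|\ge\tau|z|$ throughout the $j$th arc. A coherent state centred at $z$ and evolved for a time $t$ has modulus $\pi^{-1/4}e^{-(e_t\cdot z)^2/2}$ at the origin. So the part $F'$ of $\chi_jF^{\rm far}$ outside $\mathcal C_j$ satisfies

$$
\mathcal I(F',F')\le C\int_{|z|>R/\sqrt2}e^{-\tau^2|z|^2}dz .
$$

This is negligible, and by the Cauchy–Schwarz inequality for $\mathcal I$ we may insert or remove $1_{\mathcal C_j}$ freely. The same holds if $F^{\rm far}$ is frozen at $t_j$.

Let $o_j$ be the variation of $u$ on the $j$th arc plus the number of kicks in that arc. The point where the circle closes is itself a kick time. By (8), $\sum_jo_j\le C$. Replace first $F^{\rm far}$ and then $G$ by their values at $t_j$. By Lemma 3 and (15), each replacement costs at most $C\varepsilon_no_j$.

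Lemma 5 applies to the frozen terms, and its Fourier sum is $O(1/\tau)$ for each $\chi_j$. Its errors add up to $O(\tau^{-2}R^{-2})=O(L^2/n^2)$. We obtain

$$
\mathcal I(F,G)=\sum_j\langle W_{n,j}\tilde\phi_g(t_j),\tilde u(t_j)\rangle+O(\varepsilon_n).
$$

Now apply (7) with $\gamma(y)=RW_{n,j}(ny)$, and then (16) with $\gamma g$ in place of $g$. The total error is $O(\tau^{-1}R^{-1}Ln^{-1/3})=O(\tau/n)$. Thus

$$
v\,\mathcal I(F,G)=\langle g(V)f,\Delta_n(V)X_{n+1}\rangle+O(\varepsilon_n).
$$

Insert this in (14) and use $e^{i\Delta_n}=1+i\Delta_n+O(L^2/n^2)$. ∎

*Proof of Theorem 3.* For fixed $n$, the function $S_n$ depends continuously, in the supremum norm, on the initial state in $L^2$. It therefore suffices to treat Schwartz solutions. We may also assume that $m$ is large.

Consider the block $m\le n\le2m$, and let $\tau,R'$ now denote their values at $m$. They vary by less than a factor of two over the block. Call $y\in\operatorname{spec}V$ *obstructed* if (13) fails for some $n$ in the block.

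Place in the block a grid of periods $n_i$ with spacing $\lfloor c\tau R'\rfloor$, where $c$ is a small constant. If $y$ is obstructed, the disc $|z-ny|\le10R'$ has mass greater than $\tau/2$ at some time in $J_n$. By Lemma 4, the disc $|z-n_iy|\le12R'$ has mass greater than $\tau/4$ at the nearest grid time.

At a given time, at most $4/\tau$ such discs can be disjoint. The corresponding $y$ are therefore covered by at most $4/\tau$ discs of radius $24R'/m$. There are $O(m/(\tau R'))$ grid times, so the total area of all these discs is at most

$$
C\,\frac m{\tau^2R'}\Big(\frac{R'}m\Big)^2=C\tau .
$$

Mollify the indicator of the complement of the doubled discs at the scale $R'/m=m^{-1/10}$. This gives a slow function $0\le\eta\le1$ whose support contains no obstructed point, and which equals one outside an area $C\tau$. By (4), $\|(1-\eta(V))f\|\le C\tau^{1/2}$.

Lemma 6 with $g=\eta e^{-i(S_n-S_l)}$ gives $|\langle\eta(V)f,Y_{n+1}-Y_n\rangle|\le C\varepsilon_n$. Summing within the block,

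$$
|\langle f,Y_n-Y_m\rangle|\le Cm^{-1/60}\sqrt{\log m},\qquad m\le n\le2m .
$$

Summing over successive dyadic blocks proves (12). ∎

*Proof of Theorem 1.* The energy changes only at kicks, by the expectation of $Q_j=K_j^*HK_j-H$. This operator satisfies $\|Q_jw\|\le C(\|Zw\|+\|w\|)$. Also $\int|\psi|^4\le\|Zu\|$. Induction over the kicks gives, for data in $\Sigma$ and either sign of $v$,

$$
\|Zu(t)\|\le C(1+t),\qquad E_n=\tfrac12\|Zu_n\|^2+O(n). \tag{17}
$$

(a) Let $|v|\le1$ and $0<\epsilon<1$. Here $C$ is independent of $\epsilon$ and $f$. Choose a normalized $f\in\mathcal D$ with $\|f-u_0\|\le\epsilon$. Then choose $l=m$ so that the right side of (12) is at most $\epsilon^2$.

For small $|v|$, (8) gives $\|Y_m-f\|\le2\epsilon$. Since $\|Y_n-f\|^2=2-2\,\mathrm{Re}\langle f,Y_n\rangle$, we obtain

$$
\|u_n-\phi_n\|\le3\epsilon\quad\text{for all }n\ge m,\qquad\phi_n=U^ne^{-i(S_n-S_m)(V)}f .
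$$

Take $N|v|\le\epsilon$, and compare the next $N$ periods with the linear evolution of $\phi_n$. By (8), the two states stay within $C\epsilon$ of each other. By (6) and (17), both satisfy $\|Zw\|\le Cn$ for large $n$. The identity

$$
\langle w,Qw\rangle-\langle w',Qw'\rangle=\mathrm{Re}\langle w-w',Q(w+w')\rangle
$$

shows that their energy gains differ by at most $C\epsilon nN$.

To compute the linear gain, write $U^{-N}ZU^N=Z+M$, where $M=iU^{-N}\nabla_kU^N$. Differentiating $U^N=\sum_be^{-iN\lambda_b}\Pi_b$ on the support of $f$ gives $\|(M-NV)\phi_n\|\le C_f$. By (6), the gain is

$$
\mathrm{Re}\langle Z\phi_n,M\phi_n\rangle+\tfrac12\|M\phi_n\|^2=nN\|Vf\|^2+O\big(C_f(n+Nn^{1/3}+N^2)\big).
$$

Fix $N\ge C_f/\epsilon$ and add up the gains. For all sufficiently small $|v|$, including $v=0$,

$$
\big|E_n(v)-\tfrac12n^2\|Vu_0\|^2\big|\le C\epsilon n^2\qquad(n\ge n_1),
$$

where $n_1$ does not depend on $v$. The coefficient $\|Vu_0\|^2$ is positive by (4). For the finitely many $n<n_1$, use $E_n(0)\ge1/2$ and the continuity of the flow in $\Sigma$ with respect to $v$ and the data.

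(b) Fix a normalized packet $f$ whose velocities satisfy $|V|>2c$ for some $c>0$. On the unit sphere consider the open sets

$$
\mathcal O_m=\{w:\ \alpha_m(w)>0\},\qquad\alpha_m(w)=|\langle U^mf,w\rangle|-C_*m^{-1/70}.
$$

By time periodicity, we may regard $w\in\mathcal O_m$ as the state at period $m$. Theorem 3 with $l=m$ gives $|\langle\phi_n,u_n\rangle|\ge\alpha_m(w)$ for all $n\ge m$, with $\phi_n$ defined as in (a). By (5), $\tilde\phi_n$ is negligible on $|z|\le cn$. The lower limit in the theorem is therefore at least $\alpha_m(w)^2$.

By (5) again, $U^mf$ tends weakly to zero. For any normalized $w$ and any $\epsilon>0$, the normalized multiple of $w+\epsilon U^mf$ thus lies in $\mathcal O_m$ for large $m$. Hence $\bigcup_m\mathcal O_m$ is dense. For large $m$, $\alpha_m$ is close to one near $U^mf$. The energy bounds follow from (17) and $\||z|\tilde u\|^2=\|Zu\|^2+1$. ∎

It remains to construct the self-trapped states.

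*Proof of Theorem 2.* Put $\sigma=\epsilon v$ and work in the even subspace of $\Sigma$. Since $\Sigma$ is an algebra, the period map is smooth in the real sense. It has the form $u\mapsto u-iv\,\mathcal G(u,v,\epsilon)$, where $\mathcal G$ is smooth and

$$
\mathcal G(u,0,0)=\int_0^{2\pi}e^{itH}\big(|e^{-itH}u|^2e^{-itH}u\big)dt .
$$

We solve $\mathcal G=\mu u$ for $\mu\in\mathbb C$ and $u=(1-\|w\|^2)^{1/2}h_0+w$, with $w$ even and orthogonal to $h_0$. At $v=\epsilon=0$, a solution is $w=0$, $\mu=\sqrt{2\pi}$.

Since $\int h_0^2h_m^2=(2\pi)^{-1/2}4^{-m}\binom{2m}m$, the derivative of $\mathcal G-\mu u$ at this solution is

$$
(w,\mu')\mapsto-\mu'h_0+\sqrt{2\pi}\sum_{m=2,4,\dots}\Big[2\cdot4^{-m}\binom{2m}m-1\Big]\langle h_m,w\rangle h_m .
$$

The brackets lie in $[-1,-\frac14]$, so this map is invertible. The implicit function theorem gives a solution for small $v$ and $\epsilon$. One period multiplies it by $1-iv\mu$, which has modulus one because the norm is conserved. ∎

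In conclusion, the slowing down observed at resonance in [6] does not, for weak coupling, turn into a slower growth law. The energy stays quadratic in time, and its relative deviation from the linear value is small at all times. At arbitrary coupling, ballistic escape is generic in $L^2$, although it can coexist with self-trapping. We have not estimated the range of $v$ in Theorem 1(a), so we do not claim that it includes the simulated values. The long-time transport laws in the diffusive crystal case and for irrational $T/\pi$ are not settled here.

---

[1] F. M. Izrailev, Phys. Rep. **196**, 299 (1990).

[2] I. Guarneri, *On the spectrum of the resonant quantum kicked rotor*, arXiv:0902.3896.

[3] F. Borgonovi and L. Rebuzzini, Phys. Rev. E **52**, 2302 (1995).

[4] T. P. Billam and S. A. Gardiner, *Quantum resonances in an atom-optical δ-kicked harmonic oscillator*, arXiv:0809.4373.

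[5] S. A. Gardiner, D. Jaksch, R. Dum, J. I. Cirac and P. Zoller, Phys. Rev. A **62**, 023612 (2000).

[6] R. Artuso and L. Rebuzzini, Phys. Rev. E **66**, 017203 (2002); arXiv:nlin/0203020.

[7] S. Wimberger, R. Mannella, O. Morsch and E. Arimondo, *Resonant nonlinear quantum transport for a periodically kicked Bose condensate*, arXiv:cond-mat/0501565.

[8] L. Rebuzzini, S. Wimberger and R. Artuso, Phys. Rev. E **71**, 036220 (2005).

[9] L. Guo, M. Liu and M. Marthaler, arXiv:1503.03096; P. Liang, M. Marthaler and L. Guo, arXiv:1710.09716.

[10] M. Chabert, arXiv:2306.11524.

[11] J. D. Dollard, J. Math. Phys. **5**, 729 (1964). For nonlinear equations with small data, see N. Hayashi and P. I. Naumkin, Amer. J. Math. **120**, 369 (1998); M. Ifrim and D. Tataru, Nonlinearity **28**, 2661 (2015); T. Van Hoose, arXiv:2407.18411.

[12] T. Tao, Dyn. Partial Differ. Equ. **1**, 1 (2004).

[13] L. E. Thomas, Commun. Math. Phys. **33**, 335 (1973).

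[14] C.-C. Yang and H.-X. Yi, *Uniqueness Theory of Meromorphic Functions* (Kluwer, 2003), Chap. 1.

[15] R. Carles, Commun. Math. Sci. **9**, 937 (2011).
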